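\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A characterization of Liouville regularity\\ and inscribed rectangles for Jordan curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liouville regular Jordan curves were introduced by T. Asano and Y. Ike, who proved that they inscribe rectangles of every shape. We show that a Jordan curve is Liouville regular if and only if, on the curve, $|z|^2$ is the real part of a function holomorphic inside it and continuous up to it. This is a condition on the torsion function of the enclosed domain, and it answers a question of S. Honda. As an application we determine exactly which moduli of continuity of the Riemann map force Liouville regularity. In particular, the modulus $(\log 1/t)^{-\beta}$ gives all rectangles as soon as $\beta>1/4$. A second application is a criterion for inscribed squares which reaches curves that are not Liouville regular.
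\end{abstract}

\tableofcontents

\section{Introduction}

\hspace*{\parindent}Let $\Gamma$ be a Jordan curve in the plane and $\Omega$ the bounded domain it encloses. In 1911 O. Toeplitz asked whether $\Gamma$ always contains the vertices of a square (see \cite{Ma}). In \cite{GL1} J. Greene and A. Lobb proved that a smooth curve inscribes rectangles of every shape. When a continuous curve is approximated by smooth ones, these rectangles may collapse to a point. Integrals of the Liouville form along the curve were brought to bear on this difficulty in \cite{T} and \cite{GL2}.

Later, using microlocal sheaf theory, T. Asano and Y. Ike \cite{AI1} proved that $\Gamma$ inscribes rectangles of every shape provided that it is \emph{Liouville regular}. This means that, along some smooth approximation of $\Gamma$, the primitives of the Liouville form converge uniformly. The same result was obtained independently by S. Guillermou (see \cite{AI2}).

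The definition does not say how to find such an approximation, nor how to show that none exists. S. Honda asked whether Liouville regularity can be characterized by means of a defining function of $\Omega$. The question is recorded in \cite{AI2} as the motivation of that paper. The general criteria known so far are sufficient conditions. They include finite $p$-variation for some $p<2$ (\cite{LP}, \cite{AI2}), and the condition that the Riemann map sends the tails of the radii to arcs whose lengths tend uniformly to zero \cite{AI2}. Explicit spirals, some of them not Liouville regular, are also analysed in \cite{AI2}.

Our aim is to answer Honda's question. The defining function that we use is the torsion function $u$, given by
$$\Delta u=-2\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma .$$
Let $v$ be the harmonic conjugate of $u+|z|^2/2$, known in elasticity as the warping function. We prove in Theorem \ref{T:main}, with no assumption on the Jordan curve, that
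$$\Gamma\text{ is Liouville regular}\iff v\text{ extends continuously to }\overline\Omega .$$
We also show that, if any approximation has convergent primitives, then so does the approximation by the level curves of the Riemann map.

Let $\omega$ be a modulus of continuity. As a first application we prove in Theorem \ref{T:mod} that all Jordan domains whose Riemann map has modulus $\omega$ have Liouville regular boundary if and only if
$$\int_0^{1/2}\frac{\omega(t)^2}{t\sqrt{\log(1/t)}}\,dt<\infty .$$
For $\omega(t)=(\log 1/t)^{-\beta}$ this gives rectangles of every shape when $\beta>1/4$. The radial length condition of \cite{AI2} can fail for every $\beta\le 1/2$.

The function $v$ also measures how far a curve is from being Liouville regular. Let $J$ be the supremum of its oscillations at the points of $\Gamma$, let $A$ be the area of $\Omega$ and let $2R$ be its diameter. We prove that $\Gamma$ inscribes a square whenever
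$$A-J>\tfrac{\pi}{2}R^2,$$
with a similar statement for rectangles (Theorem \ref{T:jump}). For rectifiable curves $J=0$, and this is a result of \cite{GL2}. We show that the criterion also applies to curves with $J>0$. Toeplitz's question for arbitrary Jordan curves is not settled here.

\section{Notations and review}

\hspace*{\parindent}We write $z=x+iy$. We denote by $\D$ the unit disc and by $|E|$ the area of a set $E\subset\C$. The Hodge star is given by $*dx=dy$ and $*dy=-dx$.\newline

\noindent\textbf{Curves.} Set $\lambda=\frac12(x\,dy-y\,dx)$, so that $d\lambda=dx\wedge dy$. A Jordan curve $\Gamma$, parametrized by $c:\R/2\pi\Z\to\C$, is \emph{Liouville regular} if there are smooth embeddings $c_n$ converging uniformly to $c$ such that the functions
$$f_n(t)=\int_0^t c_n^*\lambda$$
converge uniformly on compact subsets of $\R$. In \cite{AI1} and \cite{AI2} the form $y\,dx$ is used. Since $\lambda=-y\,dx+\frac12d(xy)$, the notion is the same. It does not depend on the parametrization \cite{AI2}.

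For $0<\theta<\pi$, a \emph{$\theta$-rectangle} is a non-degenerate rectangle whose diagonals meet at the angle $\theta$. It is inscribed in $\Gamma$ if its vertices lie on $\Gamma$.

\begin{theorem}[\cite{AI1}]\label{T:AI}
A Liouville regular Jordan curve inscribes a $\theta$-rectangle for every $\theta\in(0,\pi)$.
\end{theorem}

\noindent\textbf{Conformal maps.} We refer to \cite{P}. Let $\varphi:\D\to\Omega$ be a conformal bijection. It extends to a homeomorphism $\overline\D\to\overline\Omega$ (Carath\'eodory), which is a diffeomorphism if $\Gamma$ is smooth (Kellogg and Warschawski). We shall use Rad\'o's theorem \cite[Theorem 2.11]{P}: if Jordan curves $c_n$ converge uniformly to $c$, and $\varphi_n$ are the conformal maps onto their interiors with $\varphi_n(0)=\varphi(0)$ and $\arg\varphi_n'(0)=\arg\varphi'(0)$, then $\varphi_n\to\varphi$ uniformly on $\overline\D$.

We denote by $\mu$ the measure on $\D$ with density $|\varphi'|^2$, so that $\mu(E)=|\varphi(E)|$. For $\zeta\in\D$ and $0<r<1$ we set
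$$S(\zeta)=\int_{[0,\zeta]}\varphi^*\lambda,\qquad \gamma_r(t)=\varphi(re^{it}),\qquad F_r(t)=\int_0^t\gamma_r^*\lambda .$$
When $\Gamma$ is smooth we also allow $r=1$. Let $t'\le t\le t'+2\pi$, and let $Q(r,t',t)$ be the sector of radius $r$ between the angles $t'$ and $t$. As in \cite{AI2}, Stokes' formula gives
\begin{equation}\label{E:sector}
F_r(t)-F_r(t')=S(re^{it})-S(re^{it'})+\mu(Q(r,t',t)).
\end{equation}

\noindent\textbf{The torsion function.} Let $h$ be the function which is harmonic in $\Omega$, continuous on $\overline\Omega$ and equal to $|z|^2/2$ on $\Gamma$. The torsion function is $u=h-|z|^2/2$. It is positive in $\Omega$ and vanishes on $\Gamma$. The warping function $v$ is the real function such that $h+iv$ is holomorphic and $v(\varphi(0))=0$. Set $U=u\circ\varphi$ and $V=v\circ\varphi$. Since $dv=*dh$, one has
\begin{equation}\label{E:dV}
dV=2\varphi^*\lambda+*dU,\qquad \Delta U=-2|\varphi'|^2 .
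\end{equation}
The function $V$ is the Poisson integral of the conjugate function of $|\varphi|^2/2$ on $\partial\D$. This conjugate function belongs to $L^2(\partial\D)$ and is still denoted by $V$. This way of solving the torsion problem is classical (see \cite{Mu}).\newline

\noindent\textbf{Spectral invariants.} Let $\gamma$ be a real analytic Jordan curve of diameter $2R$ enclosing the area $A$. Endow $\C^2$ with the symplectic form $d(\lambda\oplus\lambda)$. The flow of $H(z,w)=|z-w|^2/4$ rotates the segment $[z,w]$ about its midpoint with unit angular speed. Thus a non-constant trajectory of duration $\theta$ with both ends on $\gamma\times\gamma$ defines an inscribed $\theta$-rectangle. Its \emph{action} is $\theta H$ minus the symplectic area of a capping, that is, of a disc bounded by the trajectory and by a path in $\gamma\times\gamma$. The choice of capping will not matter to us.

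By \cite{GL2} and \cite[Section 2]{GL3}, there is an increasing, subadditive, $R^2$-Lipschitz function $\ell_\gamma$ from $[0,\pi]$ onto $[0,A]$, whose value at each $\theta\in(0,\pi)$ is the action of an inscribed $\theta$-rectangle. As noted in \cite{GL3}, it follows that
\begin{equation}\label{E:ell}
\frac{A}{\lceil\pi/\theta\rceil}\le\ell_\gamma(\theta)\le\theta R^2 .
\end{equation}

\section{Liouville regularity and the torsion function}

\hspace*{\parindent}We start with two lemmas which show that the term $*dU$ in (\ref{E:dV}) never creates a discontinuity. The first concerns a single domain. The second will be applied to sequences of domains.

\begin{lemma}\label{L:W}
For every Jordan domain, the function $V-2S$ extends continuously to $\overline\D$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
The function $U$ is superharmonic in $\D$, continuous on $\overline\D$ and zero on $\partial\D$. By (\ref{E:dV}) and the Riesz representation theorem,
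$$U(\zeta)=\frac1\pi\int_\D\log\Big|\frac{1-\bar a\zeta}{\zeta-a}\Big|\,d\mu(a).$$
Let $\zeta\in\D$. The measure $\mu$ is finite and its density is bounded near $[0,\zeta]$. We may therefore integrate $*dU$ along this segment by Fubini's theorem. Since $*d\log|g|=d\arg g$ for $g$ holomorphic, we get
$$V(\zeta)-2S(\zeta)=\frac1\pi\int_\D\Big(\Arg(1-\bar a\zeta)-\Arg\Big(1-\frac\zeta a\Big)\Big)\,d\mu(a),$$
where $\Arg$ denotes the principal value. The right hand side makes sense for all $\zeta\in\overline\D$, and the integrand is bounded by $3\pi/2$. Given $\zeta_0\in\overline\D$, the integrand is continuous in $\zeta$ at $\zeta_0$ for every $a\in\D\setminus[0,\zeta_0]$, hence for $\mu$-almost every $a$. The result follows by dominated convergence.
\end{proof}

Let $P(a,s)=(1-|a|^2)/|e^{is}-a|^2$ be the Poisson kernel, and set
$$m(t)=\frac1\pi\int_\D\int_0^tP(a,s)\,ds\,d\mu(a),\qquad
\omega_\varphi(\delta)=\sup_{|\zeta-\zeta'|\le\delta}|\varphi(\zeta)-\varphi(\zeta')|.$$

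\begin{lemma}\label{L:m}
(i) Let $0<\delta\le1/2$ and $0\le t-t'\le\delta^2$. Then
$$0\le m(t)-m(t')\le2\delta|\Omega|+2\pi\,\omega_\varphi(\delta)^2 .$$

(ii) If $\Gamma$ is smooth, then $V(e^{it})=V(1)+2F_1(t)-m(t)$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
(i) If $|a-e^{it}|>\delta$ and $t'\le s\le t$, then $P(a,s)\le2/|e^{is}-a|\le4/\delta$. These points $a$ contribute at most $2\delta|\Omega|$. For the other points we use $\frac1\pi\int_{t'}^tP(a,s)\,ds\le2$. Their image under $\varphi$ lies in a disc of radius $\omega_\varphi(\delta)$, so their $\mu$-measure is at most $\pi\omega_\varphi(\delta)^2$.

(ii) In this case $U$ and $V$ are smooth on $\overline\D$. Let $g$ be a smooth function on $\partial\D$ and $\tilde g$ its harmonic extension. Green's formula gives
$$\int_0^{2\pi}g\,\partial_rU\,ds=-2\int_\D\tilde g\,d\mu .$$
Hence $\partial_rU(e^{is})=-\frac1\pi\int_\D P(a,s)\,d\mu(a)$ for almost every $s$. Since $*dU=\partial_rU\,ds$ on $\partial\D$, it remains to integrate (\ref{E:dV}) along the circle.
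\end{proof}

\begin{theorem}\label{T:main}
Let $\Gamma$ be a Jordan curve with interior $\Omega$. The following conditions are equivalent.

(i) $\Gamma$ is Liouville regular.

(ii) The harmonic conjugate $v$ of $u+|z|^2/2$ extends continuously to $\overline\Omega$.

(iii) There is a function holomorphic in $\Omega$ and continuous on $\overline\Omega$ whose real part on $\Gamma$ is $|z|^2$.

(iv) $S(re^{it})$ converges uniformly in $t$ as $r\to1$.

(v) The primitives $F_r$ along the level curves $\gamma_r$ converge uniformly on compact subsets of $\R$ as $r\to1$.

\noindent Under these conditions, $\Gamma$ inscribes a $\theta$-rectangle for every $\theta\in(0,\pi)$.
\end{theorem}

\begin{proof}[\textbf{Proof}]
$(ii)\Leftrightarrow(iii)$ holds because a function as in $(iii)$ must be $2(h+iv)$, up to an imaginary constant.

\noindent$(ii)\Leftrightarrow(iv)$ follows from Lemma \ref{L:W}, since $(iv)$ means that $S$ extends continuously to $\overline\D$.

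\noindent$(iv)\Rightarrow(v)$. As $r\to1$, $\mu(Q(r,0,t))$ converges uniformly for $0\le t\le2\pi$. By (\ref{E:sector}), so does $F_r(t)$. We conclude with the identity $F_r(t+2\pi)=F_r(t)+F_r(2\pi)$.

\noindent$(v)\Rightarrow(i)$ holds because the $\gamma_r$ are smooth embeddings which converge uniformly to a parametrization of $\Gamma$.

\noindent$(i)\Rightarrow(ii)$. Let $c_n$ and $f_n$ be as in the definition, and let $f=\lim f_n$. For large $n$, the interior $\Omega_n$ of $c_n$ contains $\varphi(0)$. Let $\varphi_n:\D\to\Omega_n$ be normalized as in Rad\'o's theorem, so that $\varphi_n\to\varphi$ uniformly on $\overline\D$. Denote by $V_n$, $m_n$ and $F^{(n)}$ the functions $V$, $m$ and $F_1$ associated with $\varphi_n$. By Lemma \ref{L:m} (ii),
\begin{equation}\label{E:n}
V_n(e^{it})-V_n(1)=2F^{(n)}(t)-m_n(t).
\end{equation}
We shall show that the right hand side converges uniformly on $[0,2\pi]$ along a subsequence.

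Write $\varphi_n(e^{it})=c_n(\sigma_n(t))$ and $\varphi(e^{it})=c(\sigma(t))$, where $\sigma_n$ and $\sigma$ are homeomorphisms of $\R$. Then $c\circ\sigma_n\to c\circ\sigma$ uniformly. Since $c$ is a homeomorphism of $\R/2\pi\Z$ onto $\Gamma$, we may choose the lifts so that $\sigma_n\to\sigma$ uniformly. Therefore
$$F^{(n)}(t)=f_n(\sigma_n(t))-f_n(\sigma_n(0))$$
converges uniformly on $[0,2\pi]$ to $f(\sigma(t))-f(\sigma(0))$.

The maps $\varphi_n$ are equicontinuous and the areas $|\Omega_n|$ are bounded. By Lemma \ref{L:m} (i), the functions $m_n$ are equicontinuous. Since $m_n(0)=0$, a subsequence converges uniformly on $[0,2\pi]$.

Along this subsequence, $V_n-V_n(1)$ converges uniformly on $\partial\D$, by (\ref{E:n}). On the other hand $V_n\to V$ in $L^2(\partial\D)$, because $|\varphi_n|^2\to|\varphi|^2$ uniformly and conjugation is bounded on $L^2$. Hence the constants $V_n(1)$ converge, and $V$ agrees almost everywhere on $\partial\D$ with a continuous function. Its Poisson integral $v\circ\varphi$ then extends continuously to $\overline\D$.

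The last assertion is Theorem \ref{T:AI}.
\end{proof}

The same argument gives a canonical measurable primitive even when $\Gamma$ is not Liouville regular.

\begin{corollary}
Assume $|\Gamma|=0$ and let $c_n$ be any sequence of smooth embeddings converging uniformly to $c$. With the notations above, there are constants $\kappa_n$ such that $F^{(n)}+\kappa_n$ converges in $L^2(0,2\pi)$ to the function $\frac12(V(e^{it})+m(t))$, which does not depend on the sequence.
\end{corollary}

\begin{proof}[\textbf{Proof}]
The symmetric difference of $\Omega_n$ and $\Omega$ lies in any given neighborhood of $\Gamma$ for large $n$. Hence $|\Omega_n|\to|\Omega|$. Since $\varphi_n'\to\varphi'$ pointwise, Scheff\'e's lemma gives $|\varphi_n'|^2\to|\varphi'|^2$ in $L^1(\D)$, and so $m_n\to m$ uniformly on $[0,2\pi]$. Now apply (\ref{E:n}) with $\kappa_n=V_n(1)/2$.
\end{proof}

\subsection{Application to moduli of continuity}

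\hspace*{\parindent}By a modulus of continuity we mean a continuous, non-decreasing, subadditive function $\omega$ on $[0,\infty)$ which vanishes exactly at $0$. Recall that $\omega(t)/t\le2\omega(\delta)/\delta$ for $t\ge\delta$.

\begin{theorem}\label{T:mod}
Let $\omega$ be a modulus of continuity. The following conditions are equivalent.

(i) Every Jordan domain with a Riemann map $\varphi$ such that $\omega_\varphi=O(\omega)$ has Liouville regular boundary.

(ii) $\displaystyle\int_0^{1/2}\frac{\omega(t)^2}{t\sqrt{\log(1/t)}}\,dt<\infty$.
\end{theorem}

\begin{proof}[\textbf{Proof}]
$(ii)\Rightarrow(i)$. After a dilation we may assume $\omega_\varphi\le\omega$. Fix $\eta\in\partial\D$ and $0<\delta<1/2$. For $0<s<1$, let $B_s$ be the disc with center $s\eta$ and radius $(1-s)/2$. By the mean value inequality,
$$(1-s)|\varphi'(s\eta)|^2\le\frac{4\mu(B_s)}{\pi(1-s)} .$$
If $a\in B_s$, then $1-s$ lies between $\frac23(1-|a|)$ and $2(1-|a|)$. Moreover, for $s>1-\delta$ the disc $B_s$ lies within distance $2\delta$ of $\eta$. By Fubini's theorem,
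$$\int_{1-\delta}^1(1-s)|\varphi'(s\eta)|^2ds\le\frac{4\log3}\pi\,\pi\omega(2\delta)^2\le25\,\omega(\delta)^2 .$$
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{E:block}
\int_{1-\delta}^{1-\delta^2}|\varphi'(s\eta)|\,ds\le5\,\omega(\delta)\sqrt{\log(1/\delta)} .
\end{equation}

We now center the Liouville form at $p=\varphi(\eta)$:
$$2\lambda=\Im\big((\bar z-\bar p)\,dz\big)+d\,\Im(\bar pz).$$
Set $\delta_k=\exp(-2^k)$ and $M=\max|\varphi|$. For $1-\delta_k\le r<r'<1$, we get from (\ref{E:block}):
$$2\,|S(r'\eta)-S(r\eta)|\le M\omega(\delta_k)+5\sum_{j\ge k}2^{j/2}\omega(\delta_j)^2 .$$
In the variable $T=\log(1/t)$, condition $(ii)$ reads $\int^\infty\omega(e^{-T})^2\,T^{-1/2}dT<\infty$. By Cauchy's condensation test, the series converges. Hence condition $(iv)$ of Theorem \ref{T:main} holds.\newline

\noindent$(i)\Rightarrow(ii)$. Assume that the integral diverges. We shall construct a spiral domain for which $(i)$ fails. We may assume $\omega(1)=1$. For $j\ge0$ set
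$$T_j=\max\{T\ge0;\ \omega(e^{-T})\ge2^{-j}\},\qquad d_j=T_{j+1}-T_j .$$
By subadditivity, $d_j\ge\log2$. Since
$$\int_{T_j}^{T_{j+1}}\omega(e^{-T})^2\,T^{-1/2}dT\le2\cdot4^{-j}\sqrt{d_j},$$
the series $\sum4^{-j}\sqrt{d_j}$ diverges. Define $N_j>0$ by
$$\tfrac34(1+N_j^2)\log2=d_j,$$
so that $N_j^2\ge d_j/(3\log2)$. Let $\tau$ be the continuous function on $[0,\infty)$ with $\tau(0)=0$ and with slope $N_j$ on $[j\log2,(j+1)\log2]$. Then
\begin{equation}\label{E:tau}
\int_0^\infty e^{-2x}\tau'(x)\,dx=\infty,\qquad \frac34\int_0^{j\log2}(1+\tau'^2)\,dx\le T_j .
\end{equation}
Consider the domains
$$D=\{x+iy;\ x>0,\ |y-\tau(x)|<\pi\},\qquad \Sigma=\{s;\ \Re s>0,\ |\Im s|<3\pi/4\}.$$
Let $G:\Sigma\to D$ be the conformal map which sends the vertical side onto the vertical side and $\infty$ to $\infty$. Using Ahlfors' length-area method, let us prove that
\begin{equation}\label{E:G}
\Re G(s)\ge j\log2-30\quad\text{whenever }\Re s\ge T_j+1 .
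\end{equation}

Set $X=j\log2$. We may assume $X>30$. Let $b$ be the infimum of $\Re s$ on $G^{-1}(\{x\ge X\})$. The function $\psi=\min(\Re G^{-1},b)$ on $D$ has Dirichlet integral $3\pi b/2$. It vanishes on the vertical side and equals $b$ on $\{x\ge X\}$. Integrating its gradient along the graph of $\tau+y$, for $|y|<\pi$, we find
$$b^2\le\int_0^X(1+\tau'^2)\,dx\ \int_0^X|\nabla\psi(x+i\tau(x)+iy)|^2dx .$$
Integration in $y$ and (\ref{E:tau}) give $2\pi b^2\le\frac43T_j\cdot\frac{3\pi}2b$, that is, $b\le T_j$.

Let $I_T=\Sigma\cap\{\Re s=T\}$. The set $D\cap\{x\ge X\}$ is connected and unbounded, so it meets $G(I_T)$ for every $T>b$. Suppose that $G(I_T)$ also meets $\{x\le X-30\}$ for every $T\in(b,b+1)$. Then the truncation of $\Re G$ to the interval $[X-30,X]$ varies by $30$ on each of these segments, and its Dirichlet integral is at least $30^2/(3\pi/2)$. But this integral is the area of $D\cap\{X-30<x<X\}$, which is $60\pi$. This would give $10\le\pi^2$, which is false. Hence, for some $T\in(b,b+1)$, the connected set $G^{-1}(\{x\le X-30\})$ misses $I_T$. It contains points near the vertical side of $\Sigma$, so it lies in $\{\Re s<T\}$. This proves (\ref{E:G}).

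Now set
$$s(\zeta)=1+\log\frac2{1-\zeta},\qquad \varphi(\zeta)=e^{-G(s(\zeta))},\qquad\varphi(1)=0 .$$
The function $s$ maps $\overline\D\setminus\{1\}$ injectively into $\{\Re s\ge1,\ |\Im s|\le\pi/2\}$, and $z\mapsto e^{-z}$ is injective on $D$. By (\ref{E:G}) and the definition of the $T_j$, there is a constant $C$ such that
$$|\varphi(\zeta)|\le C\omega(|1-\zeta|).$$
Thus $\varphi$ is continuous and injective on $\overline\D$, and $\Omega=\varphi(\D)$ is a Jordan domain. The points $s(\zeta)$ are at distance at least $\pi/4$ from $\partial\Sigma$, and $D$ contains no disc of radius larger than $\pi$. Koebe's one-quarter theorem gives $|G'(s(\zeta))|\le16$, whence
$$|\varphi'(\zeta)|\le16\,C\,\frac{\omega(|1-\zeta|)}{|1-\zeta|} .$$
Let $|\zeta-\zeta'|=\delta$. If the segment $[\zeta,\zeta']$ comes within distance $\delta$ of $1$, the bound on $\varphi$ gives $|\varphi(\zeta)-\varphi(\zeta')|\le4C\omega(\delta)$. Otherwise the bound on $\varphi'$ gives $|\varphi(\zeta)-\varphi(\zeta')|\le32C\omega(\delta)$. So $\omega_\varphi=O(\omega)$.

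It remains to show that $\partial\Omega$ is not Liouville regular. The pull-back of $\lambda$ by $z\mapsto e^{-z}$ is $\alpha=-\frac12e^{-2x}dy$, and $\int_D|d\alpha|=\pi$. For $X>0$, let $t_X$ be the smallest real $t>0$ with $\Re G(t)=X$. The arc $G([0,t_X])$, the graph of $\tau-\pi$ over $[0,X]$ and two vertical segments of length at most $2\pi$ bound a Jordan subdomain of $D$. By Stokes' formula,
$$\Big|\int_{G([0,t_X])}\alpha+\frac12\int_0^Xe^{-2x}\tau'(x)\,dx\Big|\le3\pi .$$
Since $s$ maps $[0,1)$ onto $[1+\log2,\infty)$, it follows from (\ref{E:tau}) that $S$ is unbounded on $[0,1)$. By Theorem \ref{T:main}, $\partial\Omega$ is not Liouville regular.
\end{proof}

\begin{corollary}
Let $\Gamma$ be a Jordan curve whose Riemann map satisfies $\omega_\varphi(t)=O((\log1/t)^{-\beta})$ as $t\to0$, for some $\beta>1/4$. Then $\Gamma$ inscribes a $\theta$-rectangle for every $\theta\in(0,\pi)$. In particular it inscribes a square.
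\end{corollary}

\begin{proof}[\textbf{Proof}]
The function $(\log1/t)^{-\beta}$ is increasing and concave near $0$, so it agrees there with a modulus of continuity. Apply Theorems \ref{T:mod} and \ref{T:AI}.
\end{proof}

\begin{remark}
The map $\varphi$ built in the proof of Theorem \ref{T:mod} is defined, and satisfies $\omega_\varphi=O(\omega)$, whether or not the integral diverges. For large $j$, the arc $\varphi([0,1))$ has length at least $2^{-j-1}(N_j\log2-2\pi)$ inside the annulus $2^{-j-1}\le|z|\le2^{-j}$. For $\omega(t)=(\log1/t)^{-\beta}$, the number $N_j$ is comparable to $2^{j/(2\beta)}$. So this arc has infinite length when $\beta\le1/2$, and the radial length criterion of \cite{AI2} does not apply.
\end{remark}

\subsection{Rectangles on curves that are not Liouville regular}

\hspace*{\parindent}For $p\in\Gamma$ set
$$J(p)=\limsup_{z,z'\to p;\ z,z'\in\Omega}|v(z)-v(z')|,\qquad J(\Gamma)=\sup_{p\in\Gamma}J(p)\in[0,\infty].$$
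By Theorem \ref{T:main}, $\Gamma$ is Liouville regular if and only if $J(\Gamma)=0$.

\begin{theorem}\label{T:jump}
Let $\Gamma$ be a Jordan curve of diameter $2R$, let $A=|\Omega|$ and let $0<\theta<\pi$. If
$$J(\Gamma)<\min\Big(\frac A{\lceil\pi/\theta\rceil},\ A-\theta R^2\Big),$$
then $\Gamma$ inscribes a $\theta$-rectangle. In particular, $\Gamma$ inscribes a square if $A-J(\Gamma)>\pi R^2/2$.
\end{theorem}

\begin{proof}[\textbf{Proof}]
We follow the proof of Theorem B of \cite{GL3}, with Lemma \ref{L:W} in the place of rectifiability. Let $\kappa$ be the minimum in the statement. The area $A_r$ enclosed by $\gamma_r$ tends to $A$ as $r\to1$, and the diameter of $\gamma_r$ tends to $2R$. Set $\ell_r=\ell_{\gamma_r}(\theta)$. By (\ref{E:ell}),
\begin{equation}\label{E:gap}
\liminf_{r\to1}\ \operatorname{dist}(\ell_r,A_r\Z)\ge\kappa .
\end{equation}
Choose a $\theta$-rectangle inscribed in $\gamma_r$ with action $\ell_r$. Along a sequence $r\to1$ its vertices converge, either to those of a $\theta$-rectangle inscribed in $\Gamma$ or to a single point $p=\varphi(e^{it_0})$. Assume the latter. The vertices, in cyclic order, can then be written $\gamma_r(t_1),\dots,\gamma_r(t_4)$, where the $t_k$ depend on $r$ and tend to $t_0$.

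The value of $H$ on the corresponding trajectory tends to $0$, and so does the length of the trajectory. The periods of $\lambda\oplus\lambda$ on $\gamma_r\times\gamma_r$ belong to $A_r\Z$. Stokes' formula on the capping therefore gives
$$\pm\ell_r\equiv F_r(t_2)-F_r(t_1)+F_r(t_4)-F_r(t_3)+o(1)\pmod{A_r\Z}.$$
The $\mu$-measure of a sector tends to $0$ with its angle. By (\ref{E:sector}) and Lemma \ref{L:W},
$$F_r(t_k)-F_r(t_l)=\tfrac12\big(v(\gamma_r(t_k))-v(\gamma_r(t_l))\big)+o(1).$$
Hence $\operatorname{dist}(\ell_r,A_r\Z)\le J(p)+o(1)$, which contradicts (\ref{E:gap}).

For $\theta=\pi/2$, the isodiametric inequality $A\le\pi R^2$ shows that $\kappa=A-\pi R^2/2$.
\end{proof}

To see that this theorem applies outside the class of Theorem \ref{T:AI}, we need the local nature of $J$.

\begin{lemma}\label{L:local}
The number $J(p)$ depends only on the germ of $\Omega$ at $p$. It vanishes if $\Gamma$ is smooth near $p$. It is invariant under translations, and a dilation of ratio $\delta$ multiplies it by $\delta^2$.
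\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $\Omega'$ be a Jordan domain which agrees with $\Omega$ near $p$, with torsion function $u'$ and warping function $v'$. Near $\varphi^{-1}(p)$, the function $(u-u')\circ\varphi$ is harmonic in $\D$ and vanishes on $\partial\D$. By reflection it extends harmonically across $\partial\D$, and then so does its conjugate $(v-v')\circ\varphi$. Hence $v-v'$ has a limit at $p$. This proves the first assertion, and the second follows by taking $\Omega'$ smooth. Finally, a translation changes $v$ by an affine function, and the warping function of $\delta\Omega$ is $\delta^2v(z/\delta)$.
\end{proof}

\begin{proposition}
There are Jordan curves which are not Liouville regular and satisfy $A-J(\Gamma)>\pi R^2/2$.
\end{proposition}

\begin{proof}[\textbf{Proof}]
On the half-strip $\{\Re s\ge L,\ |\Im s|\le\pi/2\}$, with $L$ large, set $T=\Re s$ and
$$g(s)=-\tfrac14\log s+\tfrac i{10}\sqrt s\,\sin\log s .$$
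The derivative of the second term is imaginary on the real axis, and its second derivative is $O(T^{-3/2})$. So, for $L$ large,
$$\Re g'(s)\le-\frac1{5T},\qquad|g'(s)|\le\frac1{5\sqrt T} .$$
The first inequality shows that $g$ is injective, since the half-strip is convex. Suppose that $e^{g(s)}=e^{g(s')}$, with $s\ne s'$ and $T\le T'=\Re s'$. Then $|g(s)-g(s')|\ge2\pi$, which forces $T'-T\ge10\sqrt T$. Going from $s$ to $s'$ first vertically and then horizontally, we get
$$\Re\big(g(s)-g(s')\big)\ge\frac15\log\Big(1+\frac{10}{\sqrt T}\Big)-\frac\pi{5\sqrt T}>0,$$
a contradiction. Hence $\varphi(\zeta)=\exp g\big(L+\log\frac2{1-\zeta}\big)$ maps $\D$ conformally onto a Jordan domain $\Omega_0$, whose boundary is smooth except at $\varphi(1)=0$.

On the radius $[0,1)$ one has
$$\varphi^*\lambda=\frac1{20}\Big(\frac12\sin\log T+\cos\log T\Big)\frac{dT}T .$$
So $S(r)$ is bounded and has no limit as $r\to1$. Now let $\zeta\to1$ in $\D$, and set $r=1-|1-\zeta|$. Join $r$ to $\zeta$ by the arc in $\D$ of the circle with center $1$. The integral of $\varphi^*\lambda$ along this arc tends to $0$. Together with $[0,r]$ and $[\zeta,0]$, the arc forms a loop whose winding number is uniformly bounded and vanishes outside a set of area $o(1)$. By Stokes' formula, $S(\zeta)-S(r)\to0$. Lemma \ref{L:W} then shows that the number $J_0=J(0)$ associated with $\Omega_0$ satisfies $0<J_0<\infty$.

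Place a translate of $\delta\Omega_0$ outside $\overline\D$, at distance $\delta$ from it. Join it to $\D$ by a thin channel of diameter $O(\delta)$, attached away from the singular point, so as to obtain a Jordan domain whose boundary $\Gamma$ is smooth at all other points. By Lemma \ref{L:local}, $J(\Gamma)=\delta^2J_0>0$, so $\Gamma$ is not Liouville regular. Since $A\ge\pi$ and $R=1+O(\delta)$, the required inequality holds for small $\delta$.
\end{proof}

\end{document}
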